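\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^3}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[From Doi--Onsager to Landau--de Gennes]{From the Doi--Onsager theory to the Landau--de Gennes theory in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

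\begin{abstract}
We derive the Landau--de Gennes hydrodynamics from the Doi--Onsager kinetic equations with no closure assumption. Near the limit of stability of the isotropic phase, weak solutions of the kinetic equations in dimension three converge to weak solutions of a $Q$-tensor system whose coefficients are explicit molecular averages. The result covers a general class of rigid molecules, mixtures and pair potentials. Near a Landau point the convergence is global in time for large data, and the limits include every one-constant Beris--Edwards system with quartic bulk energy and linear flow alignment. For rods with the Maier--Saupe or the Onsager potential, the convergence holds up to the blow-up time of the limit.
\end{abstract}

\maketitle

\section{Introduction}

Nematic liquid crystals are described at three levels. The Doi--Onsager theory \cite{O49,DE86} follows the distribution of molecular orientations. The Landau--de Gennes theory \cite{dG71,BE94} keeps one symmetric traceless tensor $Q$. The Ericksen--Leslie theory keeps one unit vector. Each theory is expected to be a limit of the more detailed ones, and a proof of such a limit also determines the phenomenological coefficients; see the survey \cite{WZZ21}.

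Two of the three possible limits have been justified. Wang--Zhang--Zhang \cite{WZZ15a} derived the Ericksen--Leslie system from the Doi--Onsager equations for smooth solutions, and Liu--Wang \cite{LW18} treated weak solutions without flow. The passage from the Landau--de Gennes theory to the Ericksen--Leslie theory was proved for smooth solutions in \cite{WZZ15b}, and for global weak solutions in dimension two by Xin--Zhang \cite{XZ21}.

The remaining passage, from the Doi--Onsager theory to the Landau--de Gennes theory, is the one that would justify the $Q$-tensor equations themselves. The second moment of the distribution does not satisfy a closed equation. The derivations known to us therefore impose a closure, such as the quadratic closure \cite{DE86}, the Bingham closure \cite{WZZ13,HLWZZ15} or a quasi-entropy closure \cite{CXZ26}. The rigorous results in this direction \cite{LWZ15,LX22} start from the closed model and do not compare it with the kinetic one.

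In this paper we prove this passage. We work in the regime for which Landau's expansion was intended: weak order, varying slowly in space and time, close to the point where the isotropic phase loses stability. The solutions are only assumed to satisfy the energy inequality. To our knowledge, this is the first derivation of $Q$-tensor hydrodynamics from the Doi--Onsager equations without a closure, even for smooth solutions and short times.

\subsection{Notations}
The torus $\T=(\mathbb R/2\pi\mathbb Z)^3$ carries its normalized measure. We write $\|\cdot\|_r$ for the $L^r$ norm and $\hat F(\ell)$, $\ell\in\mathbb Z^3$, for Fourier coefficients. Let $\mathcal Q_0$ be the space of symmetric traceless $3\times3$ matrices. We put $A:B=A_{ij}B_{ij}$, $[A,B]=AB-BA$ and $A^\circ=A-\frac13(\tr A)\mathbb I$. For a vector field $v$, the symmetric and antisymmetric parts of $(\nabla v)_{ij}=\partial_jv_i$ are $D_v$ and $\Omega_v$. Also $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$.

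The fluid contains $J$ species of rigid molecules, in fractions $n_j>0$ with $\sum n_j=1$. The state of a molecule is $m=(O,j)\in M=SO(3)\times\{1,\dots,J\}$. For a function $F$ on $M$, set
\[
(\Pi F)(j)=\int_{SO(3)}F(O,j)\,dO,\qquad \av F=\sum_jn_j(\Pi F)(j),
\]
where $dO$ is the Haar probability measure. For $F$ on $\T\times M$, set
\[
\|F\|_{2,1}=\big\|\av{|F|}\big\|_2,\qquad \|F\|_{2,\infty}=\big\|\sup_m|F|\big\|_2 .
\]
The rotational gradient is defined by $w\cdot\cR F(O,j)=\frac{d}{ds}F(e^{s[w]}O,j)|_{s=0}$, where $[w]y=w\times y$. A \emph{molecular tensor} is a map $e(O,j)=Oe_jO^T$ with $e_j\in\mathcal Q_0$. Molecular tensors satisfy
\begin{equation}\label{rot}
\Pi e=0,\qquad \cR\cdot\cR e=-6e,\qquad \tfrac12\curl v\cdot\cR e=[\Omega_v,e],
\end{equation}
and, by Schur's lemma,
\begin{equation}\label{schur}
\av{e\,(A:e')}=\tfrac15\av{e:e'}\,A\qquad(A\in\mathcal Q_0).
\end{equation}

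\subsection{The Doi--Onsager theory}
The unknowns are the velocity $v(t,x)$ and the distribution $f(t,x,m)\ge0$, with $\Pi f=1$. The mean field and the chemical potential are
\[
V=\alpha\,k_\delta*\cB f,\qquad \mu=\log f-V,\qquad \cB f(m)=\av{\cB(m,\cdot)f}.
\]
Here $\alpha$ is the concentration or inverse temperature, and $k_\delta$ is the periodization of $\delta^{-3}k(\cdot/\delta)$. We make the following assumptions.

\smallskip
\textbf{(A1)} The kernel $k\ge0$ is a radial Schwartz function with $\int k=1$ and $\hat k>0$, for example a Gaussian. We put $L=\frac16\int|y|^2k(y)\,dy$.

\smallskip
\textbf{(A2)} The kernel $\cB(m,m')$ is Lipschitz, symmetric, invariant under simultaneous rotations, and satisfies $\Pi\cB=0$. Moreover, for a molecular tensor $q$ with $\av{|q|^2}=5$ and some $\gamma>0$,
\[
\cB(m,m')=q(m):q(m')+\cB_1(m,m'),\qquad \cB_1q=0,\qquad 0\le\cB_1\le1-\gamma\ \text{ on }L^2(M).
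\]

\smallskip
Thus $-\alpha\cB$ is the pair potential, up to constants depending on the species. By \eqref{schur}, the first term of $\cB$ is the projection $\cB_0$ onto the functions $A:q$. So (A2) says that the isotropic state $f=1$ loses stability at $\alpha=1$, and does so in a nematic mode.

The hydrodynamic shape of the molecules is a molecular tensor $p$. A flow $\phi$ turns them with Jeffery's angular velocity
\[
\varpi_\phi=\tfrac\theta2\curl\phi+\epsilon\,\cR(p:D_\phi).
\]
The Doi--Onsager system without translational diffusion (see \cite{DE86,WZZ15a,WZZ21} for rods) reads
\begin{equation}\label{DO}
\left\{\begin{aligned}
&\partial_tf+\theta\,\bar v\cdot\nabla f+\cR\cdot(f\varpi_{\bar v})=\delta^{-2}\,\cR\cdot(f\cR\mu),\\
&\partial_tv+\theta\,v\cdot\nabla v+\nabla\pi=\eta\nabla\cdot D_v+e^{\varrho\Delta}\,\mathbf F,\qquad\nabla\cdot v=0 ,
\end{aligned}\right.
\end{equation}
where $\bar v=e^{\varrho\Delta}v$. The molecular force $\mathbf F$ is given by its virtual power, $\int\mathbf F\cdot\phi=-S(\phi)$, with
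\begin{equation}\label{S}
S(\phi)=\frac1{\epsilon^2\delta^2}\int_{\T}\av{f\,\varpi_\phi\cdot\cR\mu-\theta f\,\phi\cdot\nabla V}+\zeta\int_{\T}\av{f\,(p:D_{\bar v})(p:D_\phi)} .
\end{equation}
The three terms are the elastic stress, the body force and the viscous stress of the molecules. Here $\eta>0$, $\zeta\ge0$ and $\varrho\ge0$. The classical model has $\varrho=0$. If $\varrho>0$, the molecules feel the flow averaged over a small length.

The parameters $\delta,\epsilon,\theta$ come from the choice of units. Take the interaction range, the rotational diffusion time and the osmotic pressure as microscopic units. Then \eqref{DO} is written on lengths $\delta^{-1}$, times $\delta^{-2}$ and velocities $\delta\theta$. The physical shape tensor is $(\epsilon/\theta)p$, the mass density is $(\epsilon/\theta)^2$, and the solvent viscosity is $(\epsilon/\theta)^2\eta$. In particular, all three stay fixed when $\theta=\epsilon$.

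The free energy, the total energy and the rescaled order tensor are
\[
\cF_\delta(f)=\frac1{\epsilon^2\delta^2}\int_{\T}\av{f\log f-\tfrac12fV},\qquad \cE_\delta=\tfrac12\|v\|_2^2+\cF_\delta(f),\qquad Q=\frac{\av{qf}}\epsilon .
\]
The energy inequality is
\begin{equation}\label{EDO}
\cE_\delta(t)+\int_0^t\!\!\int_{\T}\Big(\eta|D_v|^2+\zeta\av{f(p:D_{\bar v})^2}+\frac{\av{f|\cR\mu|^2}}{\epsilon^2\delta^4}\Big)\le\cE_\delta(0).
\end{equation}
We study the following limit, in which $n_j,k,p,\eta,\zeta,\gamma$ and $a\in\mathbb R$ are fixed.

\smallskip
\textbf{(A3)} As $\delta\to0$, we have $\alpha=1+a\delta^2$, $\varrho\to0$, $\theta\to\theta^*\in[0,1]$, $q\to q^*$, and $\cB_1\to\cB_1^*$ in the Lipschitz norm. With $\beta=\frac6{35}\av{\tr q^3}$,
\[
\kappa_\delta:=\frac\epsilon\delta\to\kappa\in[0,\infty),\qquad b_\delta:=\frac{\epsilon\beta}{\delta^2}\to b\in\mathbb R .
\]

\smallskip
For any fixed molecules one may take $\epsilon=\delta^2$. The larger amplitude $\epsilon\sim\delta$ is allowed when $\beta=O(\delta)$, that is, near a \emph{Landau point} \cite{F70,A73}.

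\subsection{The Landau--de Gennes theory}
The Landau--de Gennes free energy and molecular field are
\begin{gather*}
\cF(Q)=\int_{\T}\Big(\frac L2|\nabla Q|^2-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4\Big),\\
H=L\Delta Q+aQ+b(Q^2)^\circ-c|Q|^2Q .
\end{gather*}
The limiting system is
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\partial_tQ+\theta^*\big(v\cdot\nabla Q-[\Omega_v,Q]\big)=6H+6\lambda D_v,\\
&\partial_tv+\theta^*v\cdot\nabla v+\nabla\pi=\nabla\cdot\Big(\eta^*D_v-6\lambda H+\theta^*\big([Q,H]-L\nabla Q\odot\nabla Q\big)\Big),\\
&\nabla\cdot v=0 .
\end{aligned}\right.
\end{equation}
For $\theta^*=1$ this is the Beris--Edwards system with linear flow alignment, as used in \cite{OG92}. If also $\lambda=0$, it is the co-rotational system of \cite{PZ12}, which is the case $\xi=0$ of \cite{XZ21}. For $\theta^*=0$ it has the linear coupling to the flow proposed by de Gennes \cite{dG71}.

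The constants $a,b,L$ have been defined above. The others are
\begin{equation}\label{coef}
\begin{gathered}
\lambda=\tfrac15\av{p:q^*},\qquad p^\perp=p-\lambda q^*,\qquad\nu=\tfrac15\av{|p^\perp|^2},\\
\eta^*=\eta+6\nu+\zeta(\lambda^2+\nu),\qquad c=\kappa^2c_0 .
\end{gathered}
\end{equation}
With $\cT^*=(1-\cB_1^*)^{-1}\cB_1^*$, the number $c_0$ is defined by
\begin{equation}\label{c0}
c_0|A|^4=\tfrac1{175}\av{|q^*|^4}\,|A|^4-\tfrac12\av{(A:q^*)^2\,\cT^*(A:q^*)^2}\qquad(A\in\mathcal Q_0).
\end{equation}

\subsection{Main results}
In the definitions below, velocities and their test functions are divergence free.

\begin{definition}
A pair $(v,f)$ is a weak solution to \eqref{DO} if the following hold.
\begin{itemize}
\item $v$ is weakly continuous in $L^2(\T)$ and belongs to $L^2_{loc}([0,\infty);H^1)$.
\item $f\ge0$ is weakly continuous in $L^1(\T\times M)$, $\Pi f=1$, and $\cR\sqrt f\in L^2_{loc}$.
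\item \eqref{DO} holds in distributions, with $f\cR\mu=\cR f-f\cR V$.
\item $\cE_\delta(0)<\infty$, and \eqref{EDO} holds for all $t\geq0$.
\end{itemize}
\end{definition}

\begin{definition}
A pair $(v,Q)$ is a weak solution to \eqref{BE} on $[0,T^*)$ if it is weakly continuous in $L^2\times H^1$, belongs to $L^2(0,T;H^1\times H^2)$ for all $T<T^*$, and satisfies \eqref{BE} in distributions.
\end{definition}

\begin{theorem}\label{MT}
Assume \textup{(A1)--(A3)}. Let $(v^\delta,f^\delta)$ be weak solutions to \eqref{DO} such that
\begin{equation}\label{data}
\begin{gathered}
v^\delta(0)\rightharpoonup v_0\text{ in }L^2,\qquad Q^\delta(0)\rightharpoonup Q_0\text{ in }L^4,\\
\|V^\delta(0)\|_\infty\to0,\qquad\limsup_{\delta\to0}\cE_\delta(0)\le E_0<\infty .
\end{gathered}
\end{equation}
Then there are a subsequence, a time $T^*\in(0,\infty]$ and a weak solution $(v^*,Q^*)$ to \eqref{BE} on $[0,T^*)$, with data $(v_0,Q_0)$ and coefficients \eqref{coef}, such that for every $T<T^*$
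\begin{gather*}
\sup_{t\le T}\Big\|\frac{f^\delta-1}\epsilon-Q^*:q^*\Big\|_{2,1}\to0,\qquad v^\delta\to v^*\text{ in }L^2((0,T)\times\T),\\
k_\delta*Q^\delta\to Q^*\text{ in }C([0,T];L^4)\cap L^2(0,T;H^1).
\end{gather*}
For all $t<T^*$,
\begin{equation}\label{EBE}
\tfrac12\|v^*(t)\|_2^2+\cF(Q^*(t))+\int_0^t\!\!\int_{\T}\big(\eta^*|D_{v^*}|^2+6|H^*|^2\big)\le E_0 .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $c>0$, then $T^*=\infty$. In general, $T^*<\infty$ implies $\limsup_{t\uparrow T^*}\|Q^*(t)\|_4=\infty$.
\item[(ii)] If $\theta^*=0$, the limit is unique and the whole family converges.
\item[(iii)] For every divergence-free $v_0\in L^2$ and every $Q_0\in H^1(\T,\mathcal Q_0)$, there are kinetic data satisfying \eqref{data} with $E_0=\frac12\|v_0\|_2^2+\cF(Q_0)$.
\end{enumerate}
\end{theorem}

The theorem includes $\varrho=0$ and puts no restriction on how fast $\varrho\to0$. The next statement shows that the solutions it concerns exist.

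\begin{proposition}\label{ex}
If $\varrho>0$, then \eqref{DO} has a weak solution for all data of finite energy.
\end{proposition}

We record two consequences. For rods, let $\mathbf n=Oe_3$ be the molecular axis and $\chi$ the Bretherton constant, so that $p=\frac\chi2(\mathbf n\otimes\mathbf n)^\circ$.

\begin{corollary}[Rods]\label{rods}
Let the pair potential be the Maier--Saupe potential $\frac{15}2\alpha|\mathbf n\times\mathbf n'|^2$ or the Onsager potential $\frac{32}\pi\alpha|\mathbf n\times\mathbf n'|$, and let $\epsilon=\theta=\delta^2$. Under \eqref{data}, the whole family converges, up to the maximal existence time, to the solution of \eqref{BE} with
\[
\theta^*=0,\qquad b=\frac{\sqrt{30}}7,\qquad c=0,\qquad\lambda=\frac\chi{\sqrt{30}},\qquad\eta^*=\eta+\frac{\zeta\chi^2}{30}.
\]
\end{corollary}

\begin{corollary}[Landau point]\label{landau}
Let $a,b,\lambda\in\mathbb R$, $c,L,\eta^*>0$ and $\theta^*\in\{0,1\}$ be arbitrary. Then \eqref{BE} is the limit of \eqref{DO} for a mixture of rods and plates with Maier--Saupe interactions, in the sense of Theorem \ref{MT}. The convergence holds for all time and for all data $(v_0,Q_0)\in L^2\times H^1$.
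\end{corollary}

\begin{remark}
The alternative in (i) cannot be removed. For rods, the homogeneous solution $v=0$, $Q=s(t)(e_3\otimes e_3)^\circ$ obeys $\dot s=6as+2bs^2$, which blows up if $s(0)$ is large. This reflects the first-order character of the transition for rods.
\end{remark}

\begin{remark}
The result has the following limitations. It concerns weak order, and says nothing about closures when $\av{qf}$ is of order one. The transport terms survive ($\theta^*=1$) only when the shape anisotropy is of order $\epsilon$ and the density and solvent viscosity are of order $\epsilon^2$; fixed rods or plates give $\theta^*=0$. The nonlinear terms of the Beris--Edwards alignment $S_Q(D)$ are of higher order in $\epsilon$, and we do not derive them. We do not prove existence for \eqref{DO} when $\varrho=0$; for the Doi model without mean field, see \cite{LM07}. The weak Ericksen--Leslie limit in dimension three is not addressed.
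\end{remark}

We now describe the proof. Weak solutions admit no Hilbert expansion, so everything must come from \eqref{EDO}. There are three difficulties.

First, $\cF_\delta$ is nearly degenerate at $f=1$, and it need not be bounded below uniformly in $\delta$. We rewrite it as the entropy relative to the local Gibbs state $M_V$ plus a functional of the mean field. A strongly ordered droplet must be at least as large as the interaction range, and so it costs an energy of order at least $\delta^{-1}$. This barrier keeps $V$ uniformly small (Lemma \ref{key}).

Second, the stress \eqref{S} carries the factor $\epsilon^{-2}\delta^{-2}$. The Gibbs state exerts no torque and only a gradient force, so $f$ may be replaced by $f-M_V$. The dissipation makes this difference of order $\epsilon\delta^2$. Its limit is a corrector $\psi$, whose second moments give the molecular field and the extra viscosity. This step takes the place of a closure.

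Third, the Ericksen stress needs strong convergence of the gradient of the order tensor. We obtain it from an exact identity for the molecular field (Lemma \ref{strong}).

The use of the relative entropy and of square-root fluctuations is modelled on the fluid limits of the Boltzmann equation \cite{BGL93,GS04}. Compactness for nonlocal Dirichlet energies was used for the Doi--Onsager model in \cite{LW18}. The static Landau expansions are classical in physics \cite{F70,A73,KR78}. An analogous static theorem for superconductors is proved in \cite{FHSS12}.

Section 2 collects properties of the mean field and the free energy. Section 3 contains the uniform estimates and the strong convergence. Section 4 proves the main results.

\section{Properties of the mean field and the free energy}

In this section $f\ge0$ is any function with $\Pi f=1$ and finite entropy, and $\delta$ is small. Constants do not depend on $\delta$ or $f$.

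\subsection{Averages over orientations}
\begin{lemma}\label{avg}
Let $A\in\mathcal Q_0$, $u=A:q$ and $u^*=A:q^*$. Then
\begin{equation}\label{cubic}
\tfrac16\av{u^3}=\tfrac\beta3\tr A^3,\qquad\tfrac12\av{qu^2}=\beta(A^2)^\circ .
\end{equation}
The constant $c_0$ in \eqref{c0} is well defined, and
\begin{align}
\tfrac{c_0}4|A|^4&=\tfrac1{24}\av{3(\Pi u^{*2})^2-u^{*4}}-\tfrac18\av{u^{*2}\,\cT^*u^{*2}},\label{quart}\\
c_0|A|^2A&=\av{q^*\big(\tfrac12u^*\Pi u^{*2}-\tfrac16u^{*3}-\tfrac12u^*\cT^*u^{*2}\big)}.\label{quartgrad}
\end{align}
\end{lemma}

\begin{proof}
Rotation-invariant polynomials on $\mathcal Q_0$ are generated by $|A|^2$ and $\tr A^3$. In particular, the last term of \eqref{c0} is a multiple of $|A|^4$. The averages $\Pi u^i$ are invariant in $A$ and in $q_j$ separately. Take $A=q_j=(e_3\otimes e_3)^\circ$, and recall that the second, third and fourth powers of the Legendre polynomial $P_2$ have means $\frac15,\frac2{35},\frac3{35}$. This gives
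\[
\Pi u^2=\tfrac15|q_j|^2|A|^2,\qquad\Pi u^3=\tfrac{12}{35}\tr q_j^3\,\tr A^3,\qquad\Pi u^4=\tfrac3{35}|q_j|^4|A|^4 .
\]
The first identity in \eqref{cubic} and \eqref{quart} follow. The other two identities are their gradients in $A$.
\end{proof}

\subsection{Decomposition of the mean field}
Let $\cK=\alpha k_\delta*\cB_1$. On $L^2(\T\times M)$, with inner product $(\cdot,\cdot)$, we have $0\le\cK\le1-\gamma/2$. Write
\begin{equation}\label{dec}
V=\epsilon(u+\delta W),\qquad u=P:q,\qquad P=\alpha k_\delta*Q,\qquad W=\frac{\cK f}{\epsilon\delta}.
\end{equation}
Then $\Pi W=0$ and $\av{qW}=0$. Since $0\le(F,\cK F)\le C\|F\|_{2,1}^2$, the operator $\cK^{1/2}$ extends to functions with $\|F\|_{2,1}<\infty$. Put $g=(\epsilon\delta)^{-1}\cK^{1/2}f$, so that $W=\cK^{1/2}g$. Define
\[
\omega_\delta(\ell)=\frac{1-\hat k(\delta\ell)}{\alpha\delta^2\hat k(\delta\ell)},\qquad Y^2=\sum_\ell\big(1+\omega_\delta(\ell)\big)|\hat P(\ell)|^2+\|g\|_2^2 .
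\]
By (A1), $\hat k(z)=1-L|z|^2+O(|z|^4)$, $\hat k(z)<1$ for $z\ne0$, and $\hat k$ decays rapidly. Hence
\begin{equation}\label{om}
\omega_\delta(\ell)\ge c_*(|\ell|^2+\delta^2|\ell|^4)\quad\text{with }c_*>0,\qquad\omega_\delta(\ell)\to L|\ell|^2 .
\end{equation}
Since $\hat P=\alpha\hat k\hat Q$, we also have
\begin{equation}\label{QP}
\delta^{-2}(\hat Q-\hat P)=(\omega_\delta-a/\alpha)\hat P .
\end{equation}

\begin{lemma}\label{field}
\textup{(a)} We have $\|P\|_{H^1}\le CY$, $\|V\|_\infty\le C\delta^{1/2}Y$, and
\[
\|W\|_{2,\infty}+\delta\|\nabla W\|_{2,\infty}+\delta^{3/2}\|W\|_\infty\le C\|g\|_2 .
\]

\textup{(b)} Let $\cT=(1-\cK)^{-1}\cK$. The operators $\cT$ and $\delta\nabla\cT$ are uniformly bounded from $\|\cdot\|_{2,1}$ to $\|\cdot\|_{2,\infty}$. They converge strongly to $\cT^*$ and $0$, respectively.
\end{lemma}

\begin{proof}
(a) By \eqref{om}, $\|P\|_{H^1}\le CY$ and $\sum_\ell(1+\omega_\delta)^{-1}\le C\delta^{-1}$. Thus $\|P\|_\infty\le C\delta^{-1/2}Y$.

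The kernel $\cB_1$ is continuous and nonnegative definite, so the Cauchy--Schwarz inequality gives $\sup_m|\cB_1F|^2\le C\av{\bar F\cB_1F}$. Put $B_\ell=(\epsilon\delta)^{-2}\av{\overline{\hat f(\ell)}\,\cB_1\hat f(\ell)}$. Then $\|g\|_2^2=\alpha\sum\hat k(\delta\ell)B_\ell$, and
\[
\|W\|_{2,\infty}^2+\delta^2\|\nabla W\|^2_{2,\infty}\le C\sum(1+|\delta\ell|^2)\hat k(\delta\ell)^2B_\ell,\qquad\|W\|_\infty\le C\sum\hat k(\delta\ell)B_\ell^{1/2}.
\]
The bounds for $W$ follow, because $(1+|z|^2)\hat k(z)\le C$ and $\sum\hat k(\delta\ell)\le C\delta^{-3}$. The bound for $V$ then follows from \eqref{dec} and $\epsilon\le C\delta$.

(b) Write $\cT=\cK+\cK(1-\cK)^{-1}\cK$. The operator $\cB_1$ maps $L^1(M)$ to $L^\infty(M)$, the functions $k_\delta$ and $\delta\nabla k_\delta$ are bounded in $L^1$, and $(1-\cK)^{-1}$ is bounded on $L^2$. This gives the uniform bounds. The convergence holds for trigonometric polynomials in $x$, which are dense.
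\end{proof}

\subsection{The local Gibbs state}
Define
\[
M_V=\frac{e^V}{\Pi e^V},\qquad\Psi(V)=\av{\log\Pi e^V},\qquad\cN(V)=M_V-1-V .
\]
In the next lemma, $|V|$ and $|W|$ denote suprema over $m$ at a fixed point $x$. Since $\epsilon P=\av{qV}$ and $\Pi f=1$,
\begin{equation}\label{small}
\epsilon|P|+\epsilon\delta|W|\le C|V|\le C .
\end{equation}

\begin{lemma}\label{taylor}
At every point $x$,
\begin{align}
\frac{\Psi(V)-\frac12\av{V^2}}{\epsilon^2\delta^2}&=\frac{b_\delta}3\tr P^3+\frac{\kappa_\delta}2\av{u^2W}+\frac{\kappa_\delta^2}{24}\av{u^4-3(\Pi u^2)^2}\notag\\
&\quad+O\big(|V|(|P|^4+|W|^2)\big),\label{T1}\\
\frac{\cN(V)}{\epsilon\delta}&=\frac{\kappa_\delta}2(u^2-\Pi u^2)+O\big(|V|(|P|^2+|W|)\big),\label{T2}\\
\frac{\av{q\,\cN(V)}}{\epsilon\delta^2}&=b_\delta(P^2)^\circ+\kappa_\delta\av{quW}+\kappa_\delta^2\av{q(\tfrac16u^3-\tfrac12u\,\Pi u^2)}\notag\\
&\quad+O\big(|V|(|P|^3+|P||W|)+\epsilon|W|^2\big).\label{T3}
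\end{align}
\end{lemma}

\begin{proof}
Since $\Pi V=0$ and $V$ is bounded,
\begin{align*}
\Psi(V)&=\tfrac12\av{V^2}+\tfrac16\av{V^3}+\tfrac1{24}\av{V^4-3(\Pi V^2)^2}+O(|V|^5),\\
\cN(V)&=\tfrac12(V^2-\Pi V^2)+\tfrac16(V^3-\Pi V^3)-\tfrac12V\,\Pi V^2+O(|V|^4).
\end{align*}
Insert \eqref{dec} and use \eqref{cubic}. In each term that is not displayed in the lemma, bound the surplus factors $\epsilon u$ or $\epsilon\delta W$ by \eqref{small}, and use $\kappa_\delta\le C$. The one exception is the term $\frac\epsilon2\av{qW^2}$ in \eqref{T3}, which is kept as $O(\epsilon|W|^2)$.
\end{proof}

\subsection{The free energy}
Let $\mathcal H=\av{f\log(f/M_V)}\ge0$ be the relative entropy.

\begin{lemma}\label{free}
There are constants $s_0,c_1,C>0$ with the following properties.

\textup{(a)} If $\|V\|_\infty\le s_0$, then
\[
\frac1{\epsilon^2\delta^2}\int_{\T}\mathcal H+c_1Y^2\le\cF_\delta(f)+C\big(1+\|P\|_4^4\big).
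\]

\textup{(b)} If $\|V^\delta\|_\infty\le s_0$ and $P^\delta\to Q^*$ in $L^4$, then $\liminf\cF_\delta(f^\delta)\ge\cF(Q^*)$.

\textup{(c)} For each $Q_0\in H^1(\T,\mathcal Q_0)$ there are $f^\delta$ with $Q^\delta\to Q_0$ in $H^1$, $\|V^\delta\|_\infty\to0$ and $\cF_\delta(f^\delta)\to\cF(Q_0)$.
\end{lemma}

\begin{proof}
Since $\mathcal H=\av{f\log f}-\av{fV}+\Psi(V)$, we have
\[
\av{f\log f-\tfrac12fV}=\mathcal H+\tfrac12\av{(f-V)V}-\big(\Psi(V)-\tfrac12\av{V^2}\big).
\]
By \eqref{dec}, $\int\av{(f-V)V}=\epsilon^2\int(Q-P):P+\epsilon^2\delta^2(g,(1-\cK)g)$. Together with \eqref{QP}, \eqref{T1} and Lemma \ref{field}(a), this gives
\begin{align}
\cF_\delta(f)={}&\frac1{\epsilon^2\delta^2}\int\mathcal H+\frac12\sum_\ell\Big(\omega_\delta-\frac a\alpha\Big)|\hat P|^2+\Big[\frac12(g,(1-\cK)g)-\frac{\kappa_\delta}2(\cK^{1/2}u^2,g)\Big]\notag\\
&-\int\Big(\frac{b_\delta}3\tr P^3+\frac{\kappa_\delta^2}{24}\av{u^4-3(\Pi u^2)^2}\Big)+O\big(\|V\|_\infty(\|P\|_4^4+\|g\|_2^2)\big).\label{Fexp}
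\end{align}

(a) The bracket is at least $\frac\gamma8\|g\|_2^2-C\|P\|_4^4$. Choose $s_0$ so small that the error term absorbs at most $\frac\gamma{16}\|g\|_2^2$.

(b) We may assume that $\cF_\delta(f^\delta)$ is bounded above. By (a), $Y$ is bounded. Hence $\|V^\delta\|_\infty\to0$ by Lemma \ref{field}(a), and the error term in \eqref{Fexp} tends to zero. Completing the square shows that the bracket is at least $-\frac18\kappa_\delta^2(u^2,\cT u^2)$. Now use Lemma \ref{field}(b), \eqref{quart}, and Fatou's lemma with \eqref{om}.

(c) By a diagonal argument we may assume that $Q_0$ is smooth. Put
\[
u=Q_0:q,\qquad z=u^2-\Pi u^2-\cB_0u^2,\qquad y=(1-\cB_1)^{-1}z,\qquad f^\delta=1+\epsilon u+\tfrac12\epsilon^2y .
\]
Then $\Pi f^\delta=1$, $Q^\delta=Q_0$, and $f^\delta\to1$ uniformly. Taylor's formula for $f\log f$ gives
\begin{align*}
\cF_\delta(f^\delta)={}&\int\Big(\frac L2|\nabla Q_0|^2-\frac a2|Q_0|^2-\frac b3\tr Q_0^3\Big)\\
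&+\kappa_\delta^2\int\av{\tfrac18y(1-\cB_1)y-\tfrac14u^2y+\tfrac1{12}u^4}+o(1).
\end{align*}
The last average equals $\av{\frac1{12}u^4-\frac18z(1-\cB_1)^{-1}z}$. By \eqref{cubic}, $\kappa_\delta\cB_0u^2=O(b_\delta\delta)\to0$. Also $(1-\cB_1^*)^{-1}=1+\cT^*$. By \eqref{quart}, the last integral, with its factor $\kappa_\delta^2$, tends to $\frac c4\int|Q_0|^4$.
\end{proof}

\section{Uniform estimates and strong convergence}

From now on $(v^\delta,f^\delta)$ is as in Theorem \ref{MT}. We omit the index $\delta$ when there is no ambiguity, and we mark limits with a star. Set
\[
h=\sqrt{f/M_V},\qquad\psi=\frac{2(h-1)}{\epsilon\delta^2},\qquad r=f-M_V,\qquad d^2=\frac{\av{f|\cR\mu|^2}}{\epsilon^2\delta^4}.
\]
Direct calculation gives
\begin{equation}\label{hpsi}
\frac r{\epsilon\delta^2}=M_V\frac{h+1}2\,\psi,\qquad\frac{f\cR\mu}{\epsilon\delta^2}=M_Vh\,\cR\psi,\qquad d^2=\av{M_V|\cR\psi|^2}.
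\end{equation}
For each species, $M_V\,dO$ is a probability measure comparable to $dO$, and $h^2$ has mean one with respect to it. If $\bar h\in[0,1]$ is the mean of $h$, then the mean of $(h-1)^2$ is $2(1-\bar h)\le2(1-\bar h^2)$, which is twice the variance of $h$. The Poincar\'e inequality on $SO(3)$ therefore gives, at almost every $(t,x)$,
\begin{equation}\label{poinc}
\av{h^2}\le C,\qquad\|\psi\|_{H^1(M)}\le Cd,\qquad\av{|r|}\le C\epsilon\delta^2d .
\end{equation}

Next we put the equations in a form in which no term is singular. Test the first equation of \eqref{DO} with a molecular tensor $e$. By \eqref{rot} and \eqref{hpsi}, the moment $Q_e=\epsilon^{-1}\av{ef}$ satisfies
\begin{equation}\label{mom}
\partial_tQ_e+\theta\big(\nabla\cdot(\bar vQ_e)-[\Omega_{\bar v},Q_e]\big)=\av{f\,\cR e\cdot\cR(p:D_{\bar v})}-\av{M_Vh\,\cR e\cdot\cR\psi}.
\end{equation}
We have $\av{\cR f}=0$, $\av{M_V\cR V}=\av{\cR M_V}=0$ and $\av{M_V\nabla V}=\nabla\Psi(V)$. Hence, for $\nabla\cdot\phi=0$,
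\begin{equation}\label{S2}
\begin{aligned}
S(\phi)={}&-\theta\int\Big\langle\frac r{\epsilon\delta^2}\,\big(\phi\cdot\nabla+\tfrac12\curl\phi\cdot\cR\big)\frac V\epsilon\Big\rangle\\
&+\int\av{M_Vh\,\cR(p:D_\phi)\cdot\cR\psi}+\zeta\int\av{f(p:D_{\bar v})(p:D_\phi)} .
\end{aligned}
\end{equation}

Since $f$ is weakly continuous in time and the interaction kernel is continuous, $V$ and $P$ are continuous in time in the uniform norm. For an integer $N>\sup_\delta\|P^\delta(0)\|_4$, define
\[
\tau_N^\delta=\sup\big\{t\le N:\ \|P\|_4\le N\text{ and }\|V\|_\infty\le s_0\text{ on }[0,t]\big\}.
\]
By \eqref{data}, this is well defined for small $\delta$.

\begin{lemma}\label{key}
There is $C_N$ such that, for small $\delta$, the following hold on $[0,\tau_N^\delta]$:
\begin{gather}
\sup_t\big(\|v\|_2+Y\big)+\int_0^{\tau_N^\delta}\big(\|\nabla v\|_2^2+\|d\|_2^2\big)\le C_N,\qquad\sup_t\|V\|_\infty\le C_N\delta^{1/2},\label{K1}\\
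\sup_t\Big(\Big\|\frac{f-1}\epsilon-u\Big\|_{2,1}+\|Q-P\|_2+\delta\|\cR W\|_{2,\infty}\Big)\le C_N\delta,\label{K2}\\
\|P(t)-P(s)\|_4\le C_N|t-s|^{1/32},\qquad\|\partial_tv\|_{L^2(0,\tau_N^\delta;H^{-3})}\le C_N.\label{K3}
\end{gather}
Moreover, either $\tau_N^\delta=N$ or $\|P(\tau_N^\delta)\|_4=N$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The energy barrier.} Lemma \ref{free}(a) and \eqref{EDO} give the first bound in \eqref{K1}, together with
\begin{equation}\label{ent}
\sup_t\int\mathcal H\le C_N\epsilon^2\delta^2 .
\end{equation}
Lemma \ref{field}(a) then gives the second bound in \eqref{K1}. For small $\delta$, the constraint $\|V\|_\infty\le s_0$ is therefore not saturated. This proves the last assertion.

\textbf{Step 2. The shape of the distribution.} We have
\begin{equation}\label{split}
f-1-\epsilon u=\epsilon\delta W+\cN(V)+r .
\end{equation}
Each term on the right is $O(\epsilon\delta)$ in $\|\cdot\|_{2,1}$. This follows from Lemma \ref{field}(a) for the first term and from \eqref{T2} for the second. For the third, use \eqref{ent} and the Csisz\'ar--Kullback--Pinsker inequality $\av{|r|}^2\le2\mathcal H$. Since $\cB_1$ is Lipschitz and
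\[
Q-P=\Big\langle q\Big(\frac{f-1}\epsilon-u\Big)\Big\rangle,\qquad\delta\,\cR W=\alpha k_\delta*\cR\cB_1\Big(\frac{f-1}\epsilon-u\Big),
\]
we obtain \eqref{K2}.

\textbf{Step 3. Regularity in time.} By \eqref{mom} with $e=q$, \eqref{poinc} and the bounds just proved, $\partial_tQ$ is bounded in $L^2_tH^{-3}$. So is $\partial_tP$. The inequality $\|F\|_4\le C\|F\|_{H^1}^{15/16}\|F\|_{H^{-3}}^{1/16}$ gives the first bound in \eqref{K3}.

By \eqref{dec}, Lemma \ref{field}(a) and \eqref{K2}, $\epsilon^{-1}\nabla V$ and $\epsilon^{-1}\cR V$ are bounded in $\|\cdot\|_{2,\infty}$. Hence \eqref{S2} and \eqref{poinc} give
\[
|S(\phi)|\le C_N\big(\|d\|_2+\|\nabla v\|_2\big)\|\phi\|_{C^1}.
\]
The second bound in \eqref{K3} follows.
\end{proof}

Suppose now that $\tau_N^\delta\ge T$ along a sequence $\delta\to0$, for some fixed $N$ and $T$. By Lemma \ref{key} and the Arzel\`a--Ascoli and Aubin--Lions theorems, a subsequence satisfies
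\begin{equation}\label{conv}
\begin{gathered}
P\to Q^*\text{ in }C([0,T];L^4),\qquad v(t)\rightharpoonup v^*(t)\text{ in }L^2\text{ for each }t,\\
v,\bar v\to v^*\text{ strongly in }L^2_tL^2_x\text{ and weakly in }L^2_tH^1_x,\\
\psi\rightharpoonup\psi^*\text{ in }L^2\big((0,T)\times\T;H^1(M)\big).
\end{gathered}
\end{equation}
Here $Q^*\in L^\infty_tH^1_x$. Put $u^*=Q^*:q^*$.

We have $M_V\to1$ uniformly. Also, $\av{(h-1)^2}$ is bounded and tends to zero in measure. Dominated convergence gives
\begin{equation}\label{prod}
F^\delta\to F\text{ in }L^2_t\|\cdot\|_{2,\infty}\quad\Longrightarrow\quad M_VhF^\delta\to F\ \text{ and }\ M_VF^\delta\to F\ \text{ in }L^2 .
\end{equation}
In particular, by \eqref{hpsi} and \eqref{poinc},
\begin{equation}\label{Hd}
H^\delta:=-\frac{\av{qr}}{\epsilon\delta^2}\rightharpoonup H^*:=-\av{q^*\psi^*}\qquad\text{in }L^2((0,T)\times\T).
\end{equation}

\begin{lemma}\label{strong}
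Under \eqref{conv}, we have $Q^*\in L^2(0,T;H^2)$ and
\begin{equation}\label{Hstar}
H^*=L\Delta Q^*+aQ^*+b(Q^{*2})^\circ-c|Q^*|^2Q^* .
\end{equation}
Moreover, $P\to Q^*$ in $L^2(0,T;H^1)$, and
\begin{equation}\label{Vconv}
\epsilon^{-1}\nabla V\to\nabla u^*,\qquad\epsilon^{-1}\cR V\to\cR u^*\qquad\text{in }L^2_t\|\cdot\|_{2,\infty}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The stable modes.} Apply $\cK$ to \eqref{split}. Since $\cK f=\epsilon\delta W$ and $\cK1=\cK u=0$, we get
\[
W=\cT Z,\qquad Z=\frac{\cN(V)+r}{\epsilon\delta}.
\]
By \eqref{T2}, \eqref{poinc}, \eqref{K1} and \eqref{conv}, $Z\to\frac\kappa2(u^{*2}-\Pi u^{*2})$ in $L^2_t\|\cdot\|_{2,1}$. Lemma \ref{field}(b) yields
\begin{equation}\label{Wconv}
W\to\tfrac\kappa2\,\cT^*u^{*2},\qquad\delta\nabla W\to0\qquad\text{in }L^2_t\|\cdot\|_{2,\infty}.
\end{equation}

\textbf{Step 2. The molecular field.} Multiply \eqref{split} by $q$ and average. This gives the exact identity
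\begin{equation}\label{Hid}
\delta^{-2}(Q-P)=G^\delta-H^\delta,\qquad G^\delta=\frac{\av{q\,\cN(V)}}{\epsilon\delta^2}.
\end{equation}
The error term in \eqref{T3} tends to zero in $L^\infty_tL^{4/3}_x$. Indeed, $\|V\|_\infty\to0$, and Lemma \ref{field}(a) gives
\[
\epsilon\,\big\|\sup_m|W|^2\big\|_{4/3}\le\epsilon\,\|W\|_{2,\infty}^{3/2}\|W\|_\infty^{1/2}\le C\epsilon\delta^{-3/4}\to0 .
\]
The other terms of \eqref{T3} converge by \eqref{conv} and \eqref{Wconv}. In view of \eqref{quartgrad},
\[
G^\delta\to G^*:=b(Q^{*2})^\circ-c|Q^*|^2Q^*\qquad\text{in }L^2(0,T;L^{4/3}).
\]
Pass to the limit in each Fourier coefficient of \eqref{Hid}, using \eqref{QP}, \eqref{om} and \eqref{Hd}. We obtain $-L\Delta Q^*-aQ^*=G^*-H^*$, which is \eqref{Hstar}. Since $Q^*\in L^\infty_tL^6_x$, we have $G^*\in L^\infty_tL^2_x$. Hence $Q^*\in L^2_tH^2_x$.

\textbf{Step 3. Strong convergence of the gradient.} Multiply \eqref{Hid} by $P$ and integrate. Since $P\to Q^*$ in $C_tL^4_x$,
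\begin{align*}
\sum_\ell\int_0^T\omega_\delta|\hat P|^2&=\int_0^T\!\!\int\Big(G^\delta-H^\delta+\frac a\alpha P\Big):P\\
&\longrightarrow\int_0^T\!\!\int(G^*-H^*+aQ^*):Q^*=\sum_\ell\int_0^TL|\ell|^2|\hat Q^*|^2 .
\end{align*}
Each term of the first series is nonnegative and converges to the corresponding term of the last series. The tails of the first series are therefore uniformly small. Since $\omega_\delta\ge c_*|\ell|^2$, it follows that $\nabla P\to\nabla Q^*$ in $L^2_tL^2_x$. Finally, \eqref{Vconv} follows from \eqref{dec}, \eqref{Wconv} and \eqref{K2}.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{MT}]
\textbf{Step 1. The time $T^*$.} Apply Lemma \ref{key} with $N+1$ in place of $N$. Since $\|P(\tau_N^\delta)\|_4\le N$, its last assertion and \eqref{K3} give
\[
\tau_{N+1}^\delta\ge\tau_N^\delta+t_N,
\]
where $t_N>0$ does not depend on $\delta$. Choose a subsequence along which $\tau_N^\delta\to\tau_N$ for every $N$. The sequence $\tau_N$ is strictly increasing. Put $T^*=\lim\tau_N>0$.

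By a further diagonal extraction, \eqref{conv} and Lemma \ref{strong} hold for every $T<T^*$. Together with \eqref{K2}, they give all the convergence statements of the theorem. The limit has the required regularity, and it takes the data $(v_0,Q_0)$ by \eqref{data}.

Suppose that $T^*<\infty$ and $N>T^*$. Then $\|P(\tau_N^\delta)\|_4=N$ for small $\delta$. Since $P$ converges uniformly in $L^4$ on an interval reaching beyond $\tau_N$, we get $\|Q^*(\tau_N)\|_4=N$. This proves the second assertion of (i).

\textbf{Step 2. The equation for $Q^*$ and the corrector.} Fix a molecular tensor $e$. By \eqref{K2} and \eqref{schur},
\[
Q_e\to Q_e^*:=\tfrac15\av{e:q^*}\,Q^*\qquad\text{in }L^\infty_tL^2_x .
\]
The averages of $f$ against fixed bounded functions of $m$ are uniformly bounded, and they converge in $L^2$ to the corresponding averages of $1$. Using also \eqref{conv} and \eqref{prod}, we pass to the limit in \eqref{mom}. After an integration by parts on $M$, \eqref{rot} gives
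\begin{equation}\label{momlim}
\partial_tQ_e^*+\theta^*\big(v^*\cdot\nabla Q_e^*-[\Omega_{v^*},Q_e^*]\big)=6\av{e\,(p:D_{v^*})}-6\av{e\,\psi^*}.
\end{equation}
For $e=q^*$, this is the first equation of \eqref{BE}, by \eqref{schur}, \eqref{Hd} and \eqref{Hstar}. For $e=p^\perp$, we have $Q_e^*=0$, and \eqref{momlim} becomes $\av{p^\perp\psi^*}=\nu D_{v^*}$. Therefore
\begin{equation}\label{corr}
\av{q^*\psi^*}=-H^*,\qquad\av{p^\perp\psi^*}=\nu D_{v^*},\qquad\av{p\,\psi^*}=-\lambda H^*+\nu D_{v^*}.
\end{equation}

\textbf{Step 3. The momentum equation.} Let $\phi$ be a smooth divergence-free test field. Then $e^{\varrho\Delta}\phi\to\phi$ in $C^1$. We pass to the limit in the three terms of \eqref{S2}, integrated in time.

By \eqref{hpsi}, \eqref{prod}, \eqref{Vconv} and \eqref{rot}, the first term tends to
\[
-\theta^*\iint\av{\psi^*\big((\phi\cdot\nabla Q^*):q^*+Q^*:[\Omega_\phi,q^*]\big)}=\theta^*\iint\big(H^*:(\phi\cdot\nabla Q^*)+Q^*:[\Omega_\phi,H^*]\big).
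\]
We have $Q^*:[\Omega_\phi,H^*]=[Q^*,H^*]:\nabla\phi$. Since $Q^*\in L^2_tH^2_x$ and $\nabla\cdot\phi=0$, \eqref{Hstar} gives
\[
\iint H^*:(\phi\cdot\nabla Q^*)=-L\iint(\nabla Q^*\odot\nabla Q^*):\nabla\phi .
\]
By \eqref{prod} and \eqref{corr}, the second term tends to
\[
\iint\av{\cR(p:D_\phi)\cdot\cR\psi^*}=6\iint\av{p\,\psi^*}:D_\phi=\iint(-6\lambda H^*+6\nu D_{v^*}):\nabla\phi .
\]
By \eqref{schur}, the third term tends to $\zeta(\lambda^2+\nu)\iint D_{v^*}:\nabla\phi$. The convection term converges because $v\to v^*$ strongly in $L^2$. Adding these limits gives the second equation of \eqref{BE}.

\textbf{Step 4. The energy inequality and global convergence.} By \eqref{corr}, the orthogonal projection of $\psi^*$ onto the functions $A:q^*+A':p^\perp$ is $-H^*:q^*+D_{v^*}:p^\perp$. These functions are eigenfunctions of $-\cR\cdot\cR$ with eigenvalue $6$. Hence
\[
\av{|\cR\psi^*|^2}\ge6|H^*|^2+6\nu|D_{v^*}|^2 .
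\]
Moreover, $\sqrt{M_V}\,\cR\psi\rightharpoonup\cR\psi^*$ and $\sqrt f\,(p:D_{\bar v})\rightharpoonup p:D_{v^*}$ weakly in $L^2$. So \eqref{EBE} follows from \eqref{EDO}, weak lower semicontinuity and Lemma \ref{free}(b).

If $c>0$, then \eqref{EBE} bounds $\|Q^*(t)\|_4$ independently of $t$. By Step 1, $T^*=\infty$. This completes the proof of (i). Assertion (iii) is Lemma \ref{free}(c), with $v^\delta(0)=v_0$.

\textbf{Step 5. Uniqueness for $\theta^*=0$.} In this case weak solutions satisfy $\partial_tQ\in L^2_tL^2_x$ and $\partial_tv\in L^2_tH^{-1}_x$, so the following computation is justified. Let $(\tilde v,\tilde Q)$ be the difference of two weak solutions with the same data. Put $\tilde G=L\Delta\tilde Q-\tilde Q$. The difference of the molecular fields is $\tilde G+\tilde R$, where $\|\tilde R\|_2\le C\|\tilde Q\|_{H^1}$ because $H^1\subset L^6$. Then
\begin{align*}
\frac12\frac d{dt}\big(\|\tilde v\|_2^2+L\|\nabla\tilde Q\|_2^2+\|\tilde Q\|_2^2\big)&=-\eta^*\|D_{\tilde v}\|_2^2-6\|\tilde G\|_2^2+6\int\tilde R:(\lambda D_{\tilde v}-\tilde G)\\
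&\le C\|\tilde Q\|_{H^1}^2 .
\end{align*}
By Gronwall's inequality the two solutions agree. By (i), $T^*$ is the maximal existence time of this solution. Thus all subsequences have the same limit, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Here all parameters are fixed. Project the momentum equation onto divergence-free trigonometric polynomials of degree at most $n$. Let $X(t,y)$ be the flow of $\theta\bar v$, which preserves volume, and put $F(t,y,m)=f(t,X(t,y),m)$. The kinetic equation becomes
\[
\partial_tF=\delta^{-2}\cR\cdot\cR F-\cR\cdot(F\mathbf b),\qquad\mathbf b=(\varpi_{\bar v}+\delta^{-2}\cR V)\circ X .
\]
Since $\varrho>0$, the drift $\mathbf b$ is bounded. It is a locally Lipschitz function of $(v,X,F)\in L^2\times L^\infty\times L^1$, with values in $L^\infty$. The same is true of $e^{\varrho\Delta}\mathbf F$, because
\[
\av{f\varpi\cdot\cR\mu}=-\av{f(\cR\cdot\varpi+\varpi\cdot\cR V)} .
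\]
The heat semigroup on $SO(3)$ satisfies $\|e^{t\cR\cdot\cR}\cR\|_{L^1\to L^1}\le Ct^{-1/2}$. Duhamel's formula and Picard iteration therefore give a unique local solution $(v^n,F^n)$. The linear equation for $F^n$ preserves positivity and the condition $\Pi F^n=1$.

For a bounded drift and finite initial entropy, we have the usual entropy balance
\[
\frac d{dt}\int\av{F\log F}=\int\av{\mathbf b\cdot\cR F-\delta^{-2}|\cR F|^2/F}.
\]
Add the derivatives of the interaction energy and of the kinetic energy. The elastic terms of $S(\bar v^n)$ cancel, and \eqref{EDO} holds with equality. Since $\cF_\delta$ is bounded below for fixed $\delta$, the solution is global.

By the Aubin--Lions theorem, a subsequence of $v^n$ converges in $L^s(0,T;L^2)$ for all finite $s$ and $T$. The flows then converge uniformly. Duhamel's formula and Gronwall's inequality with kernel $t^{-1/2}$ show that $F^n$ converges in $C([0,T];L^1)$. This suffices to pass to the limit in \eqref{DO}. Inequality \eqref{EDO} follows by lower semicontinuity.
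\end{proof}

\begin{proof}[Proof of Corollary \ref{rods}]
Take $q=\sqrt{15/2}\,(\mathbf n\otimes\mathbf n)^\circ$. Up to an additive constant, $-\frac{15}2|\mathbf n\times\mathbf n'|^2=q(m):q(m')$. So the Maier--Saupe potential satisfies (A2) with $\cB_1=0$.

For the Onsager potential, write $-|\mathbf n\times\mathbf n'|=-1+\sum_{i\ge1}a_i(\mathbf n\cdot\mathbf n')^{2i}$, where $a_i>0$. The eigenvalues of $(\mathbf n\cdot\mathbf n')^{2i}$ on spherical harmonics vanish in odd degree. In even degree they are nonnegative, and they decrease strictly as long as they are positive. Hence the largest eigenvalue of $-|\mathbf n\times\mathbf n'|$ on functions of mean zero occurs only in degree two. It equals
\[
-\tfrac12\int_{-1}^1\sqrt{1-s^2}\,P_2(s)\,ds=\frac\pi{32}.
\]
So (A2) holds in this case too.

In both cases $\kappa=0$ and $b=\beta=\sqrt{30}/7$. Also $p=(\chi/\sqrt{30})\,q$, so $\lambda=\chi/\sqrt{30}$ and $\nu=0$. Apply Theorem \ref{MT}(ii).
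\end{proof}

\begin{proof}[Proof of Corollary \ref{landau}]
Take $n_1=n_2=\frac12$, $\cB_1=0$, and
\[
q_1=s_1(e_3\otimes e_3)^\circ,\qquad q_2=-s_2(e_3\otimes e_3)^\circ,\qquad s_1^2+s_2^2=15,\quad s_1,s_2>0 .
\]
Then $\av{|q|^2}=5$ and $\beta=\frac2{105}(s_1^3-s_2^3)$. Put $\epsilon=\sqrt{7c}\,\delta$, and choose $s_1-s_2=O(\delta)$ so that $b_\delta=b$. In the limit $|q_j^*|^2=5$, so $c_0=\frac17$ by \eqref{c0}, and $\kappa^2c_0=c$.

Take $p=\lambda q^*$, $\zeta=0$, $\eta=\eta^*$, and a Gaussian $k$ with the prescribed $L$. Take $\theta=1$ if $\theta^*=1$, and $\theta=\epsilon$ if $\theta^*=0$. Then (A1)--(A3) hold, and \eqref{coef} gives the prescribed coefficients. The conclusion follows from Theorem \ref{MT}(i), (iii) and Proposition \ref{ex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A73} R. Alben, Liquid crystal phase transitions in mixtures of rodlike and platelike molecules, J. Chem. Phys. 59 (1973).

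\bibitem{BGL93} C. Bardos, F. Golse and C. D. Levermore, Fluid dynamic limits of kinetic equations II, Comm. Pure Appl. Math. 46 (1993).

\bibitem{BE94} A. N. Beris and B. J. Edwards, Thermodynamics of Flowing Systems with Internal Microstructure, Oxford University Press, 1994.

\bibitem{CXZ26} Y. Cai, J. Xu and H. Zhang, Tensor gradient flow for rod-like liquid crystals from molecular model with closure approximation by quasi-entropy, arXiv:2605.30735.

\bibitem{DE86} M. Doi and S. F. Edwards, The Theory of Polymer Dynamics, Oxford University Press, 1986.

\bibitem{FHSS12} R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, Microscopic derivation of Ginzburg--Landau theory, J. Amer. Math. Soc. 25 (2012).

\bibitem{F70} M. J. Freiser, Ordered states of a nematic liquid, Phys. Rev. Lett. 24 (1970).

\bibitem{dG71} P. G. de Gennes, Short range order effects in the isotropic phase of nematics and cholesterics, Mol. Cryst. Liq. Cryst. 12 (1971).

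\bibitem{GS04} F. Golse and L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).

\bibitem{HLWZZ15} J. Han, Y. Luo, W. Wang, P. Zhang and Z. Zhang, From microscopic theory to macroscopic theory: a systematic study on modeling for liquid crystals, Arch. Ration. Mech. Anal. 215 (2015).

\bibitem{KR78} R. F. Kayser and H. J. Ravech\'e, Bifurcation in Onsager's model of the isotropic-nematic transition, Phys. Rev. A 17 (1978).

\bibitem{LWZ15} S. Li, W. Wang and P. Zhang, Local well-posedness and small Deborah limit of a molecule-based $Q$-tensor system, arXiv:1410.3286.

\bibitem{LX22} S. Li and J. Xu, Rigorous biaxial limit of a molecular-theory-based two-tensor hydrodynamics, arXiv:2206.10154.

\bibitem{LM07} P.-L. Lions and N. Masmoudi, Global existence of weak solutions to some micro-macro models, C. R. Math. Acad. Sci. Paris 345 (2007).

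\bibitem{LW18} Y. Liu and W. Wang, The small Deborah number limit of the Doi--Onsager equation without hydrodynamics, J. Funct. Anal. 275 (2018).

\bibitem{OG92} P. D. Olmsted and P. M. Goldbart, Isotropic-nematic transition in shear flow: state selection, coexistence, phase transitions, and critical behavior, Phys. Rev. A 46 (1992).

\bibitem{O49} L. Onsager, The effects of shape on the interaction of colloidal particles, Ann. N. Y. Acad. Sci. 51 (1949).

\bibitem{PZ12} M. Paicu and A. Zarnescu, Energy dissipation and regularity for a coupled Navier--Stokes and $Q$-tensor system, Arch. Ration. Mech. Anal. 203 (2012).

\bibitem{WZZ21} W. Wang, L. Zhang and P. Zhang, Modelling and computation of liquid crystals, Acta Numer. 30 (2021).

\bibitem{WZZ13} W. Wang, P. Zhang and Z. Zhang, From microscopic theory to macroscopic theory: dynamics of the rod-like liquid crystal molecules, arXiv:1305.4721.

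\bibitem{WZZ15a} W. Wang, P. Zhang and Z. Zhang, The small Deborah number limit of the Doi--Onsager equation to the Ericksen--Leslie equation, Comm. Pure Appl. Math. 68 (2015).

\bibitem{WZZ15b} W. Wang, P. Zhang and Z. Zhang, Rigorous derivation from Landau--de Gennes theory to Ericksen--Leslie theory, SIAM J. Math. Anal. 47 (2015).

\bibitem{XZ21} Z. Xin and X. Zhang, From the Landau--de Gennes theory to the Ericksen--Leslie theory in dimension two, arXiv:2105.10652.

\end{thebibliography}

\end{document}
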